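\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_X}

\begin{document}
\title[From partial Equality Problem to Word Problem]{From partial Equality Problem to Word Problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnevale and Cavaleri proved that a finitely generated group has solvable Word Problem as soon as its Equality Problem is solvable on the square of a generic, or just Upper Banach generic, set of words. We prove this by a single pigeonhole count, which uses nothing about the geometry or the growth rate of free groups. The same count removes cogrowth theory from their characterization of groups with solvable Upper Banach generic Word Problem. By a separate argument we then show that positive Upper Banach density is already enough, which answers a question of Myasnikov and Osin.
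\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Novikov \cite{Novikov} and Boone \cite{Boone}, a finite presentation does not guarantee solvability of the \emph{Word Problem (WP)}. The generic-case approach of \cite{KMSS} asks for less: an algorithm must never be wrong, but it may fail to stop on a negligible set of inputs. Many groups with unsolvable WP admit such an algorithm. Looking for groups which remain hard in this setting, Myasnikov and Osin \cite{MO} considered the \emph{Equality Problem (EP)} on squares $S\times S$, where $S$ is a set of words. They asked for a finitely presented group whose EP is solvable on $S\times S$ (a) only if $S$ is negligible, or at least (b) only if $S$ is not generic \cite[Problem~1.5]{MO}. Cavaleri \cite{Cav} answered (b) by means of amenable groups. Later, Carnevale and Cavaleri showed that no assumption on the group is needed beyond unsolvability of the WP. The following is their main theorem \cite[Theorem~2.9]{CC}; the terminology is recalled in Section~\ref{notation}.

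\begin{theor}[Carnevale--Cavaleri]\label{thA}
Let $X$ be a finite generating set of a group $\Gamma$, and let $S\subset\F$ be generic or, more generally, UB-generic. If the EP of $\Gamma$ is solvable on $S\times S$, then the WP of $\Gamma$ is solvable.
\end{theor}

Our main purpose is to give a simpler proof, which is entirely contained in Section~\ref{sec:ep}. We keep the algorithm of \cite[Lemma~2.7]{CC}, which tests a word $\omega$ by comparing $v$ with $v\omega$ for all $v$ in parallel (a related search appears in \cite[Section~6]{GMO}). The content of the theorem is that this algorithm stops. In \cite{CC}, the only earlier proof known to us, this is deduced from a structural description of UB-generic sets. That description rests on a packing of large balls of the free group by disjoint small balls, quoted from \cite[Lemma~5.3]{Cav}, on sharp estimates for the sizes of spheres and balls, and on a separate discussion of rank one. We need neither the description nor any of these three ingredients. Instead we count the words $v$ which fail for the given $\omega$, using only that a word of length at most $n$ is a product of two words of lengths at most $n-k$ and $k$.

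Counts of this kind are folklore in $\mathbb Z$ and in amenable groups, where sets of upper Banach density one are known to contain translates of all finite sets; see, for instance, \cite[Theorem~2.10]{GHS}. The point here is that almost invariance of the balls is superfluous. A translation by $\omega$ costs at most a factor depending on $|\omega|$, and density one can absorb any such factor.

The count also shortens the proof of a second result of Carnevale and Cavaleri \cite[Theorem~4.1]{CC}.

\begin{theor}[Carnevale--Cavaleri]\label{thB}
Let $X$ be a finite generating set of an infinite group $\Gamma$. The WP of $\Gamma$ is solvable on some UB-generic subset of $\F$ if and only if there is a computable sequence of words whose lengths in $\Gamma$ are strictly increasing.
\end{theor}

The original argument discards the trivial words by means of a uniform cogrowth estimate of Woess \cite{Woess}. In Section~\ref{sec:wp} the triangle inequality takes the place of that estimate.

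Finally, in Section~\ref{sec:pos} we show that density one can be relaxed to positive density. This takes a different and somewhat longer argument, which is not used in the proofs of Theorems~\ref{thA} and~\ref{thB}. To our knowledge the result is new.

\begin{theor}\label{thC}
Let $X$ be a finite generating set of a group $\Gamma$, and let $S\subset\F$ have positive Upper Banach density. If the EP of $\Gamma$ is solvable on $S\times S$, then the WP of $\Gamma$ is solvable.
\end{theor}

\begin{cor}\label{corD}
If a finitely generated group has unsolvable WP, then its EP is solvable on $S\times S$ only if $S$ is negligible. In particular, the groups of Novikov and Boone give a positive answer to \cite[Problem~1.5,~a]{MO}.
\end{cor}

\subsection{Notation and preliminaries}\label{notation}
We follow the notation of \cite{CC}. The group $\Gamma$ is generated by a finite set $X$ of cardinality $d$, and $\pi\colon\F\to\Gamma$ is the natural projection from the free group. Elements of $\F$ are reduced words in the \emph{letters} $X\cup X^{-1}$, and $e$ is the empty word. The words in $\ker\pi$ are called \emph{trivial}. We write $|\omega|$ for the length of a word $\omega$, and $|\omega|_\Gamma$ for the length of $\pi(\omega)$ in $\Gamma$. The ball $B_n$ consists of the words of length at most $n$.

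A set $S\subset\F$ is \emph{generic} if $|S\cap B_n|/|B_n|$ tends to $1$, and \emph{negligible} if this ratio tends to $0$. The \emph{Upper Banach density} of $S$ is
\[
\overline\mu(S):=\limsup_{n\to\infty}\ \max_{u\in\F}\frac{|S\cap uB_n|}{|B_n|},
\]
and $S$ is \emph{UB-generic} if $\overline\mu(S)=1$. The choice $u=e$ shows that generic sets are UB-generic, and that sets with $\overline\mu(S)=0$ are negligible.

As in \cite{CC,MO}, a partial algorithm for a decision problem is required to answer correctly whenever it stops. The WP is \emph{solvable on $S$} if some partial algorithm for the question ``is $\omega$ trivial?'' stops for all $\omega\in S$; it is \emph{solvable} if one can take $S=\F$. The EP is \emph{solvable on $S\times S$} if some partial algorithm for the question ``is $\pi(\omega_1)=\pi(\omega_2)$?'' stops for all $\omega_1,\omega_2\in S$. No computability assumption is made on $S$. We abbreviate \emph{computably enumerable} to \emph{c.e.}

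\section{Equality Problem on Upper Banach generic sets}\label{sec:ep}

\begin{proof}[Proof of Theorem~\ref{thA}]
Given $\omega\in\F$, run the partial algorithm for the EP in parallel on all pairs $(v,v\omega)$, $v\in\F$. The first answer tells whether $\omega$ is trivial, because $\pi(v)=\pi(v\omega)$ exactly when $\omega\in\ker\pi$. So it suffices to show that there is a word $v$ such that $v$ and $v\omega$ are both in $S$.

Put $k:=|\omega|$. As $\overline\mu(S)=1$, there are $n\geq k$ and $u\in\F$ such that the set $N:=uB_n\setminus S$ satisfies
\[
2|N|<\frac{|B_n|}{|B_k|}\leq|B_{n-k}|,
\]
where the second inequality holds because $B_n=B_{n-k}B_k$. Hence some $v\in uB_{n-k}$ lies outside $N\cup N\omega^{-1}$. The words $v$ and $v\omega$ belong to $uB_n$ and not to $N$, so they belong to $S$.
\end{proof}

\begin{remark}
Freeness plays no role in the second paragraph, which is valid for the balls of any finitely generated group. For example, we may apply it in $\Gamma$ itself. Thus Theorem~\ref{thA} also holds for $S=\pi^{-1}(A)$, where $A\subset\Gamma$ has Upper Banach density one with respect to the balls of $\Gamma$.
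\end{remark}

\section{Upper Banach generic Word Problem without cogrowth}\label{sec:wp}

Replacing $\{e,\omega\}$ by an arbitrary finite set in the count above, we recover the non-obvious implication of \cite[Proposition~2.2]{CC}.

\begin{lemma}\label{lem:translate}
If $S\subset\F$ is UB-generic and $W\subset\F$ is finite, then $vW\subset S$ for some $v\in\F$.
\end{lemma}
\begin{proof}
Let $W\subset B_k$. Choose $n\geq k$ and $u\in\F$ such that $N:=uB_n\setminus S$ satisfies $|W||N|<|B_n|/|B_k|\leq|B_{n-k}|$. Then there is $v\in uB_{n-k}\setminus NW^{-1}$, and $vW\subset uB_n\setminus N\subset S$.
\end{proof}

We shall also use the following restatement of the definition of length in $\Gamma$:
\begin{equation}\label{eq:length}
|\omega|_\Gamma>k\iff\omega B_k\cap\ker\pi=\emptyset.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thB}]
Suppose that a partial algorithm solves the WP on a UB-generic set $S$, and let $D$ be the c.e.\ set of words which it declares non-trivial. We claim that $D$ contains a translate $\omega B_k$ of each ball $B_k$. Since $\Gamma$ is infinite, there is a word $g$ with $|g|_\Gamma>2k$. By Lemma~\ref{lem:translate}, there is $v$ with $vB_k\cup vgB_k\subset S$. By the triangle inequality, some $\omega\in\{v,vg\}$ has $|\omega|_\Gamma>k$. Now \eqref{eq:length} gives $\omega B_k\subset S\setminus\ker\pi\subset D$, as claimed.

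Given $k$, we can therefore enumerate $D$ until a whole translate $f(k)B_k$ has appeared. This defines a computable function $f\colon\mathbb N\to\F$, and $|f(k)|_\Gamma>k$ by \eqref{eq:length}. Set $\omega_0:=e$ and $\omega_{n+1}:=f(|\omega_n|)$. Then $|\omega_{n+1}|_\Gamma>|\omega_n|\geq|\omega_n|_\Gamma$ for all $n$.

Conversely, let $(\omega_n)_{n\geq0}$ be a computable sequence with $|\omega_n|_\Gamma$ strictly increasing, so that $|\omega_{n+1}|_\Gamma>n$. The set $S:=\bigcup_n\omega_{n+1}B_n$ is c.e.\ and UB-generic, and by \eqref{eq:length} it contains no trivial word. To solve the WP on $S$, wait for the input to appear in the enumeration of $S$, and then answer ``non-trivial''.
\end{proof}

A group is \emph{algorithmically finite} \cite{MO} if no infinite c.e.\ set of words is mapped injectively by $\pi$. Such a group admits no sequence as in Theorem~\ref{thB}. We thus also obtain, without cogrowth, that the WP of an infinite algorithmically finite group is not solvable on any UB-generic set \cite[Corollary~4.3]{CC}.

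\section{Equality Problem on sets of positive density}\label{sec:pos}

The argument of Section~\ref{sec:ep} breaks down if we only know that $\overline\mu(S)>0$. For instance, if $S$ is the set of words of even length and $|\omega|$ is odd, then no pair $(v,v\omega)$ lies in $S\times S$. We shall use the whole normal closure of $\omega$ instead. We start by producing words which can be exchanged inside a reduced word without changing its length.

\begin{lemma}\label{lem:blocks}
Let $d\geq2$, and let $\{e\}\neq K\subset M$ be normal subgroups of $\F$ with $[M:K]=\infty$. For every $L\geq1$ there are non-empty words $u_1,\dots,u_L\in M$, pairwise distinct modulo $K$, which have the same length, the same first letter and the same last letter.
\end{lemma}
\begin{proof}
By the pigeonhole principle there are non-empty words $m_1,\dots,m_L\in M$, pairwise distinct modulo $K$, with the same first letter, the same last letter $x$, and lengths of the same parity. Choose integers $j_i\geq1$ such that $|m_i|+2j_i$ does not depend on $i$. Fix $r\in K\setminus\{e\}$. As there are at least four letters, some letter $y$ differs from $x^{-1}$, from the inverse of the first letter of $r$, and from the last letter of $r$. The words
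\[
u_i:=m_i\,x^{j_i}\,y\,r\,y^{-1}x^{-j_i}\in m_iK
\]
are reduced as written, so they have the required properties.
\end{proof}

\begin{propo}\label{prop:index}
Let $d\geq2$, and let $\{e\}\neq K\subset M$ be normal subgroups of $\F$. If some $S\subset\F$ with $\overline\mu(S)>0$ satisfies $S^{-1}S\cap M\subset K$, then $[M:K]<\infty$.
\end{propo}
\begin{proof}
Assume that the index is infinite. Take $L>1/\overline\mu(S)$ and words $u_1,\dots,u_L$ as in Lemma~\ref{lem:blocks}, of common length $\ell$. Cut every reduced word, starting from the left, into \emph{blocks} of length $\ell$ and a shorter remainder. Call the word \emph{good} if one of its blocks is among the $u_i$, and \emph{bad} otherwise.

Bad words are negligible. This is a variant of the infinite monkey theorem for reduced words (cf.\ \cite{Car}), and we include the argument. A uniformly random reduced word of length $n$ is obtained by choosing each letter uniformly among those which do not cancel the previous one. Any initial segment has a reduced continuation of the form $z^\ell u_1$, for a suitable letter $z$. So, whatever the previous blocks are, the second of the next two blocks equals $u_1$ with probability at least $(2d)^{-2\ell}$. The proportion of bad words among those of length $n$ is then at most $(1-(2d)^{-2\ell})^{\lfloor n/(2\ell)\rfloor}$, which tends to $0$. Consequently, so does their proportion $\varepsilon_n$ in $B_n$.

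Write a good word as $pu_iq$, where $u_i$ is its first block belonging to $\{u_1,\dots,u_L\}$. The words $pu_1q,\dots,pu_Lq$ are reduced, have the same length, and have their first such block in the same position. Hence the good words of $B_n$ are partitioned into classes $C=\{pu_1q,\dots,pu_Lq\}$ of size $L$. For $u\in\F$ and $i\neq j$ we have
\[
(upu_iq)^{-1}(upu_jq)=q^{-1}u_i^{-1}u_jq\in M\setminus K,
\]
so $uC$ contains at most one element of $S$. It follows that
\[
\max_{u\in\F}\frac{|S\cap uB_n|}{|B_n|}\leq\frac1L+\varepsilon_n .
\]
Thus $\overline\mu(S)\leq1/L$, contrary to the choice of $L$.
\end{proof}

The last step of the next proof is Kuznetsov's argument for recursively presented simple groups \cite{Kuz}, in the more general form found in \cite{Simmons,CGP}.

\begin{proof}[Proof of Theorem~\ref{thC}]
Cyclic groups and free groups have solvable WP, so we may assume that $d\geq2$ and that there is a word $r\in\ker\pi\setminus\{e\}$. Fix a partial algorithm solving the EP on $S\times S$. Let $E$, respectively $D$, be the set of words $\omega_1^{-1}\omega_2$ such that the algorithm stops on $(\omega_1,\omega_2)$ with the answer ``equal'', respectively ``distinct''. Both sets are c.e., and
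\[
E\subset\ker\pi,\qquad D\cap\ker\pi=\emptyset,\qquad S^{-1}S\subset E\cup D.
\]
Let $K\subset\ker\pi$ be the normal closure of $E\cup\{r\}$; it is c.e. By Zorn's lemma, there is a normal subgroup $M$ of $\F$ which is maximal among those containing $\ker\pi$ and disjoint from $D$. Then $S^{-1}S\cap M\subset E\subset K$, and Proposition~\ref{prop:index} gives $[M:K]<\infty$. The sets $\ker\pi$, $M\setminus\ker\pi$ and $M$ are therefore finite unions of cosets of $K$, and so they are c.e.

By maximality, a word $\omega$ lies outside $M$ if and only if the normal closure of $M\cup\{\omega\}$ meets $D$. Since $M$ and $D$ are c.e., this shows that $\F\setminus M$ is c.e. Hence both $\ker\pi$ and its complement $(M\setminus\ker\pi)\cup(\F\setminus M)$ are c.e., and the WP is solvable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
If the EP is solvable on $S\times S$, then $\overline\mu(S)=0$ by Theorem~\ref{thC}, and so $S$ is negligible. In \cite{MO} negligibility is measured on spheres rather than on balls. The conclusion holds in that sense too: we have $d\geq2$, so the words of length $n$ make up at least two thirds of $B_n$.
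\end{proof}

The algorithm of Section~\ref{sec:ep} is obtained explicitly from the partial algorithm for the EP. The one above also needs a finite list of coset representatives, and our proof gives no bound on its running time. In the spirit of \cite[Remark~2.11]{CC}, we close with the following.

\begin{question}
\emph{Suppose that $\liminf_n|S\cap B_n|/|B_n|>0$ and that the EP of $\Gamma$ is solvable in polynomial time on $S\times S$. How hard can the WP of $\Gamma$ be?}
\end{question}

\end{document}
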